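\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\um}{\boldsymbol{u}^m}
\newcommand{\gm}{\boldsymbol{g}^m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ca}{cap}

\begin{document}

\title[Global higher integrability for porous medium systems]
{A short proof of global higher integrability\\ for porous medium systems}
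\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moring, Scheven, Schwarzacher and
Singer that, for systems of the type
\[
 \partial_tu-\Delta(|u|^{m-1}u)=\Div F,\qquad m>1,
\]
the gradient $D(|u|^{m-1}u)$ lies in $L^{2+\eps}$ up to the parabolic
boundary. One test function, built from an explicit Lipschitz truncation,
yields the estimate on super-level sets in the interior, at the lateral
boundary and at the initial time simultaneously. The proof also shows that
the domain need not be a Sobolev extension domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and let $T>0$, $m>1$
and $N\ge1$. The subject of this note is the Cauchy-Dirichlet problem
\begin{equation}\label{PME}
 \left\{
 \begin{array}{cl}
 \partial_tu-\Div\A(x,t,u,D\um)=\Div F&\text{in }\Omega_T:=\Omega\times(0,T),\\[1ex]
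 u=g&\text{on }\partial_{\mathrm{par}}\Omega_T,
 \end{array}\right.
\end{equation}
where $u\colon\Omega_T\to\R^N$ and $\um:=|u|^{m-1}u$. Weak solutions satisfy
$D\um\in L^2(\Omega_T)$ by definition, and the issue is to raise the
exponent $2$ on the whole of $\Omega_T$.

For elliptic systems, results of this kind go back to Meyers \& Elcrat
\cite{ME} and rest on Gehring's lemma \cite{Gehring}. Kilpel\"ainen \&
Koskela \cite{KK} reached the boundary of domains with uniformly thick
complement. Parabolic systems were treated by Giaquinta \& Struwe \cite{GSt}
for quadratic growth, by Kinnunen \& Lewis \cite{KL1} for $p$-growth, and by
Parviainen \cite{Parviainen} up to the boundary.

For the porous medium equation, the intrinsic time scale in the sense of
DiBenedetto \cite{DiBe} depends on the solution, whereas the quantity to be
estimated is the gradient. Gianazza \& Schwarzacher \cite{GS} overcame this
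difficulty in the interior. They constructed a system of sub-intrinsic
cylinders with a Vitali property and proved reverse H\"older inequalities in
a degenerate and a non-degenerate regime. B\"ogelein, Duzaar, Korte \&
Scheven \cite{BDKoS} simplified the argument and extended it to systems.
Constructions of this type also underlie the later work on singular and
doubly nonlinear systems, see e.g.\ \cite{BDKiS,BDS,Li,MSS}. The global
result for \eqref{PME} is due to Moring, Scheven, Schwarzacher \& Singer
\cite[Theorem~1.4]{MSSS}. Their proof couples an interior and a boundary
scaling, establishes four reverse H\"older inequalities, and requires
$\Omega$ to be a Sobolev extension domain. Here we obtain their theorem by a
different route, on which none of this is needed.

\subsection{Statement of the result}

The setting is that of \cite{MSSS}. The vector field
$\A\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ is a Carath\'eodory
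function with
\begin{equation}\label{ass:A}
 \A(x,t,u,\zeta)\cdot\zeta\ge\nu|\zeta|^2,\qquad|\A(x,t,u,\zeta)|\le L|\zeta|
\end{equation}
for constants $0<\nu\le L$. For some $\eps>0$, the data satisfy
\begin{equation}\label{ass:data}
 \left\{
 \begin{aligned}
 &F\in L^{2+\eps}(\Omega_T,\R^{Nn}),
 &&\gm\in L^{2+\eps}\big(0,T;W^{1,2+\eps}(\Omega,\R^N)\big),\\
 &g\in C^0\big([0,T];L^{m+1}(\Omega,\R^N)\big),
 &&\partial_t\gm\in L^{\frac{m(2+\eps)}{2m-1}}(\Omega_T,\R^N).
 \end{aligned}\right.
\end{equation}

\begin{definition}\label{def:solution}
A \emph{global weak solution} of \eqref{PME} is a map
$u\in C^0([0,T];L^{m+1}(\Omega,\R^N))$ with
$\um\in L^2(0,T;W^{1,2}(\Omega,\R^N))$ such that
\[
 \iint_{\Omega_T}\big[u\cdot\partial_t\varphi
 -\big(\A(x,t,u,D\um)+F\big)\cdot D\varphi\big]\dd x\dd t=0
 \quad\text{for all }\varphi\in C_0^\infty(\Omega_T,\R^N),
\]
$(\um-\gm)(\cdot,t)\in W^{1,2}_0(\Omega,\R^N)$ for a.e.\ $t$, and
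$u(\cdot,0)=g(\cdot,0)$.
\end{definition}

Since $u$ and $g$ are continuous in time with values in $L^{m+1}$, the last
condition is equivalent to the averaged initial condition used in
\cite{MSSS}.

\begin{definition}\label{def:thick}
A closed set $X\subset\R^n$ is \emph{uniformly $2$-thick} with constants
$\mu,\rho_o>0$ if
\[
 \ca_2\big(X\cap\overline B_\rho(y),B_{2\rho}(y)\big)
 \ge\mu\ca_2\big(\overline B_\rho(y),B_{2\rho}(y)\big)
 \quad\text{whenever }y\in X,\ 0<\rho<\rho_o.
\]
\end{definition}

For $z_o=(x_o,t_o)$ we write
$Q_R=Q_R(z_o):=B_R(x_o)\times(t_o-R^{\frac{m+1}m},t_o+R^{\frac{m+1}m})$.

\begin{theorem}\label{thm:main}
Let $m>1$ and let $\R^n\setminus\Omega$ be uniformly $2$-thick. There is
$\eps_o\in(0,1]$, depending only on $m,n,N,\nu,L,\mu,\rho_o$, with the
following property. If \eqref{ass:A} and \eqref{ass:data} hold with some
$\eps\in(0,\eps_o]$, then every global weak solution of \eqref{PME} satisfies
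\[
 D\um\in L^{2+\eps}(\Omega_T,\R^{Nn}).
\]
For all $z_o\in\overline\Omega\times[0,T]$ and $R>0$ with
$R^{\frac{m+1}m}\le T$ we have
\begin{equation}\label{main-estimate}
 \iint_{Q_R\cap\Omega_T}|D\um|^{2+\eps}\dd x\dd t
 \le C\iint_{Q_{2R}\cap\Omega_T}
 \big[\lambda_o^\eps|D\um|^2+G_R^{2+\eps}\big]\dd x\dd t,
\end{equation}
where
\begin{align*}
 G_R^2&:=|\partial_t\gm|^{\frac{2m}{2m-1}}+|D\gm|^2+\frac{|g|^{2m}}{R^2}+|F|^2,\\
 \lambda_o&:=\bigg(1+\frac1{|Q_{2R}|}\iint_{Q_{2R}\cap\Omega_T}
 \bigg[\frac{|\um-\gm|^2}{R^2}+G_R^2\bigg]\dd x\dd t\bigg)^{\frac m{m+1}}.
\end{align*}
For $R\le1$ the constant $C$ depends only on $m,n,N,\nu,L,\mu,\rho_o$. In
general it also depends on an upper bound for $R$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.4]{MSSS}. All cylinders
admitted there are admitted here. Moreover, if $\langle\cdot\rangle$ denotes
the mean over $Q_{2R}\cap\Omega_T$, H\"older's inequality gives
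\[
 \lambda_o^\eps\le
 \Big(1+\big\langle R^{-2}|\um-\gm|^2\big\rangle\Big)^{\frac{\eps m}{m+1}}
 +\big\langle G_R^{2+\eps}\big\rangle^{\frac{2\eps m}{(2+\eps)(m+1)}},
\]
which turns \eqref{main-estimate} into the local estimate stated there.
\end{remark}

\begin{remark}
In \cite{MSSS} the bound $R\le1$ is imposed in the proof (Section~6.1), but
is not repeated in the statement. For a uniform constant some bound is
necessary, in either form of the estimate. To see this, take the model
equation with $n=3$, $N=1$, $F=0$, and for $R\ge4$ let
\[
 \Omega=B_{8R}(0)\setminus\overline B_1(0),\qquad
 \um=R\big(1-|x|^{-1}\big),\qquad\gm=(1-\eta)\um.
\]
Here $T$ is large, $|x_o|=1$, $t_o=T/2$, and
$\eta\in C_0^\infty(B_{8R}(0)\times(0,T))$ equals $1$ on $Q_{2R}$. The
thickness, measure density and extension constants of $\Omega$ can be chosen
independently of $R$. On $Q_{2R}\cap\Omega_T$ we have $G_R=0$,
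$|\um-\gm|\le R$ and $|D\um|=R|x|^{-2}$. Hence $C$ must grow at least like
$R^\eps$.
\end{remark}

\subsection{Technical novelties and plan of the paper}

Given a level $\lambda$, let $M$ be a strong maximal function of the gradient
and of lower order terms. We extend $w=\um-\gm$ from the set
$\{M\le\lambda\}$ to a function $\ell$ with $|D\ell|\le c\lambda$, and test the
system with $w-\ell$. Up to cut-off and data terms, this bounds the energy on
$\{M>\lambda\}$ by $c\lambda\iint_{\{M>\lambda\}}M$, and an integration in
$\lambda$ finishes the proof.

The obstacle is the time derivative of $\ell$, and two observations deal with
it. First, $\ell$ can be assembled from suprema of tents, one for each point
$\bar z$ with $M(\bar z)\le\lambda$. At radius $r$, the tent at $\bar z$ has the
explicit time scale
\[
 r^2\max\{|u(\bar z)|^m,\lambda r\}^{-\frac{m-1}m}.
\]
This formula covers the degenerate and the non-degenerate regime at once, and
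the tents turn out to vanish on the parabolic boundary. Second, the energy
inequality contains the time increment of $\ell$ only in a product with
another factor. In this product the time scale cancels, see
\eqref{time-estimate}, and it suffices to check this for a single tent. As a
result, there is no stopping time argument, no intrinsic Vitali or Whitney
covering, and no reverse H\"older inequality.

The general tools are known. Lipschitz truncation comes from Acerbi \& Fusco
\cite{AF}, and its use for improving integrability from Lewis
\cite{Lewis93}; see \cite{FKZ,Schiffer} for further stationary applications.
Parabolic truncations based on Whitney coverings, and the use of the strong
maximal function in this context, are due to Kinnunen \& Lewis \cite{KL2};
see also \cite{DSSV}. Our extension formula is a variant of McShane's
\cite{McShane}. Lemma~\ref{lem:pointwise} is a porous medium counterpart of the
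pointwise Sobolev and Hardy inequalities in \cite{Hajlasz,KM}. Pointwise
estimates in the time direction for $p$-Laplace type systems appear in recent
work of Kim \& Kinnunen \cite{KimK}. Treating time differences by convexity is
a device of Alt \& Luckhaus \cite{AL}, and the final integration over levels
is the usual one from Gehring's lemma. The contribution of this note is the
truncation in Lemma~\ref{lem:truncation} and its use in
Lemma~\ref{lem:energy}.

Section~\ref{sec:preliminaries} collects elementary inequalities and the
quoted facts on Sobolev functions and maximal operators. No regularity result
for differential equations is quoted. Section~\ref{sec:energy} contains the
energy estimate, Section~\ref{sec:pointwise} the pointwise inequalities, and
Section~\ref{sec:truncation} the truncation. The theorem is proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

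\subsection{Notation}

We fix $u$, $z_o$ and $R$ as in Theorem~\ref{thm:main}. Constants denoted by
$c$ depend only on $m,n,N,\nu,L,\mu,\rho_o$. Those denoted by $C$ may in
addition depend on an upper bound for $R$. We write $z=(x,t)$,
$S_\rho:=Q_\rho(z_o)\cap\Omega_T$ and
\[
 v:=\um,\quad\gamma:=\gm,\quad w:=v-\gamma,\quad
 H:=\A(x,t,u,Dv)+F,\quad G:=G_R,
\]
and we extend $w$ by zero for $x\notin\Omega$. Further, let
\[
 \sigma:=1-\tfrac1m\in(0,1),\qquad\beta(a):=|a|^{-\sigma}a,\qquad\beta(0):=0.
\]
Thus $u=\beta(v)$, $\frac{m+1}m=2-\sigma$, and
\begin{equation}\label{data}
 \max\{|F|,|D\gamma|,|\gamma|/R\}\le G,\qquad
 |\partial_t\gamma|\le G^{1+\sigma}.
\end{equation}
Time slices of $u$ and $g$ always refer to the representatives that are
continuous with values in $L^{m+1}\subset L^2$. The weak formulation then gives
\begin{equation}\label{slices}
 \int_\Omega\big(u(\cdot,t)-u(\cdot,t')\big)\cdot\varphi\dd x
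 =-\int_{t'}^t\!\int_\Omega H\cdot D\varphi\dd z
\end{equation}
for all $t,t'\in[0,T]$ and $\varphi\in W^{1,2}_0(\Omega,\R^N)$. Finally,
$[\varphi]_r$ denotes the convolution of $\varphi$ in the space variable with a
standard non-negative mollifier supported in $B_r(0)$.

\subsection{Auxiliary tools}

\begin{lemma}\label{lem:beta}
Let $a,a_o\in\R^N$, $s,K>0$ and $\kappa:=\max\{|a_o|,s\}$.
\begin{itemize}
\item[(i)] We have $|\beta(a)-\beta(a_o)|\le5\kappa^{-\sigma}(s+|a-a_o|)$.
\item[(ii)] If $|\beta(a)-\beta(a_o)|\le K\kappa^{-\sigma}s$, then
 $|a-a_o|\le m(1+K)^ms$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\kappa=1$. If $s+|a-a_o|\ge\frac12$, then (i)
follows from $|\beta(a)|+|\beta(a_o)|\le2+|a-a_o|$. Otherwise $|a_o|=1$, and
$\beta$ is $2$-Lipschitz on the ball $B_{1/2}(a_o)$, which contains $a$. In
(ii), both $\beta(a)$ and $\beta(a_o)$ lie in $\overline B_{1+K}(0)$, where
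$\beta^{-1}$ has Lipschitz constant $m(1+K)^{m-1}$.
\end{proof}

The choice $s=|a-a_o|$ in (i) shows
$|\beta(a)-\beta(a_o)|\le10|a-a_o|^{1-\sigma}$. We also obtain a version of the
familiar quasi-minimality of mean values (cf.\ \cite{BDKiS}):
\begin{equation}\label{means}
 \big|\beta^{-1}\big([\beta(\varphi)]_r(x)\big)-a_o\big|
 \le c\fint_{B_r(x)}|\varphi-a_o|\dd y
 \quad\text{for }\varphi\in L^1(B_r(x),\R^N).
\end{equation}
Indeed, let $s$ be the mean value on the right, which we may assume to be
positive. Averaging (i) gives
$|[\beta(\varphi)]_r(x)-\beta(a_o)|\le c\kappa^{-\sigma}s$, and (ii) applies.

For $\xi,a\in\R^N$ we use the customary boundary term
\[
 \bb[\xi,a]:=\tfrac1{m+1}|\beta(\xi)|^{m+1}
 +\tfrac m{m+1}|a|^{\frac{m+1}m}-\beta(\xi)\cdot a.
\]
Young's inequality and the identity
$\bb[\xi,a]+\bb[a,\xi]=(\beta(\xi)-\beta(a))\cdot(\xi-a)$ show that
\begin{equation}\label{b-bounds}
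 0\le\bb[\xi,a]\le10|\xi-a|^{2-\sigma},\qquad
 |\xi|^{2-\sigma}\le c\big(\bb[\xi,a]+|a|^{2-\sigma}\big).
\end{equation}
The first two terms of $\bb$ are convex functions of $\beta(\xi)$ and of $a$,
with gradients $\xi$ and $\beta(a)$, respectively. Therefore
\begin{equation}\label{convexity}
 \bb[\xi,a]-\bb[\xi',a']-\big(\beta(\xi)-\beta(\xi')\big)\cdot(\xi-a)
 \le\big(\beta(a)-\beta(\xi')\big)\cdot(a-a').
\end{equation}
It will be important that \emph{the left-hand side is zero if $\xi=a$ and
$\xi'=a'$}.

\subsection{Variational capacity}

For a compact subset $X$ of an open ball $B$, the capacity $\ca_q(X,B)$ is the
infimum of $\int_B|D\varphi|^q\dd x$ over all $\varphi\in C_0^\infty(B)$ with
$\varphi=1$ on $X$. We quote two classical facts, both of which are also used
in \cite{MSSS}. By Lewis' theorem on the self-improvement of uniform thickness
\cite{Lewis88}, there are $q_o\in(1,2)$ and $r_o\in(0,1]$, depending only on
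$n,\mu,\rho_o$, such that
\[
 \ca_{q_o}\big(\overline B_{r/2}(y)\setminus\Omega,B_r(y)\big)\ge c^{-1}r^{n-q_o}
 \quad\text{for }y\in\partial\Omega,\ 0<r\le r_o.
\]
By Maz'ya's inequality \cite[Theorem~5.47]{KLV}, every
$\varphi\in C_0^\infty(\Omega)$ satisfies
\[
 \ca_{q_o}\big(\overline B_{r/2}(y)\setminus\Omega,B_r(y)\big)
 \fint_{B_r(y)}|\varphi|^{q_o}\dd x\le c\int_{B_r(y)}|D\varphi|^{q_o}\dd x.
\]
We fix the exponents
\[
 q:=\max\{q_o,1+\sigma\},\qquad p:=\tfrac12(q+2),\qquad\text{so that }1<q<p<2.
\]
By density and H\"older's inequality, the two facts give
\begin{equation}\label{boundary-poincare}
 \fint_{B_r(y)}|\varphi|\dd x
 \le cr\bigg(\fint_{B_r(y)}|D\varphi|^q\dd x\bigg)^{\frac1q}
 \quad\text{for }y\in\partial\Omega,\ 0<r\le r_o
\end{equation}
and all $\varphi\in W_0^{1,2}(\Omega,\R^N)$, extended by zero. No other
regularity of $\partial\Omega$ enters the proof.

\subsection{Maximal functions}

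If $x$ is a Lebesgue point of $\varphi\in W^{1,1}(B_r(x),\R^N)$, summing
Poincar\'e's inequality over the balls $B_{2^{-j}r}(x)$ gives
\begin{equation}\label{telescope}
 \fint_{B_r(x)}|\varphi-\varphi(x)|\dd y
 \le cr\sup_{0<s\le r}\fint_{B_s(x)}|D\varphi|\dd y.
\end{equation}
Let $\M_x$ and $\M_t$ be the centred Hardy-Littlewood maximal operators in
space and in time. For $f\in L^2(\R^{n+1})$ we put
$\M f:=(\M_t\M_x|f|^q)^{1/q}$. Lebesgue's theorem gives
\begin{equation}\label{lebesgue}
 |f|^q\le\M_x|f|^q\le(\M f)^q<\infty
\end{equation}
almost everywhere. Moreover, $(\M f)^q(z)$ bounds the mean of $|f|^q$ over
every cylinder centred at $z$, whatever its proportions. The operator $\M$ is
sublinear, and it is bounded on $L^p$ by two applications of the maximal
theorem. On the set $\{\M f>\lambda\}$ we have
$\M f\le2\M(f\chi_{\{|f|>\lambda/2\}})$. Hence, for all $\lambda>0$,
\begin{equation}\label{maximal}
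 \lambda\iint_{\{\M f>\lambda\}}\M f\dd z
 \le\lambda^{2-p}\iint_{\{\M f>\lambda\}}(\M f)^p\dd z
 \le c\lambda^{2-p}\iint_{\{|f|>\lambda/2\}}|f|^p\dd z.
\end{equation}

\section{Energy estimates}\label{sec:energy}

We call $\ell\colon\R^{n+1}\to\R^N$ \emph{admissible} if it is bounded,
continuous, Lipschitz in $x$ uniformly in $t$, and zero outside
$\Omega\times(0,\infty)$. No time derivative is required. For $z=(x,t)$ and
$h>0$ we write $z_h:=(x,t-h)$.

\begin{lemma}\label{lem:energy}
Let $\ell$ be admissible, $a:=\gamma+\ell$ and $\psi:=w-\ell=v-a$. Let
$O\subset\Omega_T$ be measurable with $\psi=0$ a.e.\ in
$\Omega_T\setminus O$, and let $\eta\in C_0^\infty(\R^{n+1},[0,1])$. Then
\begin{align*}
 &\sup_{t\in[0,T]}\int_{\Omega\times\{t\}}\eta^2\bb[v,a]\dd x
 +\iint_O\eta^2|Dv|^2\dd z\\
 &\qquad\le c\iint_O\Big[\eta^2\big(G^2+|D\ell|^2+|\psi|^2\big)
 +|\psi|^2|D\eta|^2+|\psi|^{2-\sigma}|\partial_t\eta|\Big]\dd z+c\,\mathcal R,
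\end{align*}
where, with $O_h:=\{z\in\Omega\times(h,T):z\in O\text{ or }z_h\in O\}$,
\[
 \mathcal R:=\limsup_{h\downarrow0}\frac1h\iint_{O_h}
 \eta^2(z)\,|\beta(a(z))-u(z_h)|\,|\ell(z)-\ell(z_h)|\dd z.
\]
\end{lemma}

\begin{proof}
The function $b:=\bb[v,a]$ belongs to $C^0([0,T];L^1(\Omega))$, and
$b(\cdot,0)=0$. By \eqref{convexity} and the observation following it, we have
for a.e.\ $z\in\Omega\times(h,T)$ that
\begin{align*}
 &b(z)-b(z_h)-\big(u(z)-u(z_h)\big)\cdot\psi(z)\\
 &\qquad\le|\beta(a(z))-u(z_h)|
 \Big(|\gamma(z)-\gamma(z_h)|+\chi_{O_h}(z)|\ell(z)-\ell(z_h)|\Big).
\end{align*}
We multiply by $\eta^2(z)/h$ and integrate over $\Omega\times(h,t_1)$, where
$t_1\in(0,T]$. In the terms containing $b$ we move the difference quotient to
$\eta^2$. By \eqref{slices} with $\varphi=(\eta^2\psi)(\cdot,t)$, the
remaining term on the left becomes the integral of
$\big(\frac1h\int_{t-h}^tH(x,s)\dd s\big)\cdot D(\eta^2\psi)$. As
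$h\downarrow0$, these time averages converge to $H$ in $L^2$, the translates
of $u$ converge to $u$ in $L^{2m}$, and the difference quotients of $\gamma$
converge to $\partial_t\gamma$ in the dual space $L^{2m/(2m-1)}$. Since
$\beta(a)\in L^{2m}$, we obtain
\begin{align*}
 &\int_{\Omega\times\{t_1\}}\eta^2b\dd x
 +\int_0^{t_1}\!\!\int_\Omega H\cdot D(\eta^2\psi)\dd z\\
 &\qquad\le\int_0^{t_1}\!\!\int_\Omega
 \Big[b\,\partial_t(\eta^2)+\eta^2|\beta(a)-u||\partial_t\gamma|\Big]\dd z
 +\mathcal R.
\end{align*}
Both space-time integrands vanish a.e.\ outside $O$, because $\psi=0$ and
$D\psi=0$ a.e.\ there. On $O$ we use \eqref{ass:A}, \eqref{data} and Young's
inequality to get
\begin{align*}
 H\cdot D(\eta^2\psi)&\ge\tfrac\nu2\eta^2|Dv|^2
 -c\eta^2\big(G^2+|D\ell|^2\big)-c|\psi|^2|D\eta|^2,\\
 |\beta(a)-u||\partial_t\gamma|&\le c|\psi|^{1-\sigma}G^{1+\sigma}
 \le c\big(|\psi|^2+G^2\big).
\end{align*}
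Since $0\le b\le c|\psi|^{2-\sigma}$ and $t_1$ is arbitrary, the claim follows.
\end{proof}

The case $\ell=0$ controls the lower order term that will arise from cutting
off. We abbreviate the integral on the right of \eqref{main-estimate} by
\[
 J:=\iint_{S_{2R}}\big[\lambda_o^\eps|Dv|^2+G^{2+\eps}\big]\dd z.
\]

\begin{lemma}\label{lem:lower-order}
There is a constant $C_o\ge1$ such that, if $\eps\le\frac1n$, then
\[
 \iint_{S_{3R/2}\cap\{|w|>C_o\lambda_oR\}}\Big|\frac wR\Big|^{2+\eps}\dd z\le CJ.
\]
\end{lemma}

\begin{proof}
Let $B:=B_{3R/2}(x_o)$, and let $t\in(0,T)$ belong to the time interval of
$Q_{3R/2}$. We apply Lemma~\ref{lem:energy} with $\ell=0$, $O=\Omega_T$ and a
standard cut-off function between $Q_{3R/2}$ and $Q_{2R}$. This gives
\[
 \int_{(B\cap\Omega)\times\{t\}}\bb[v,\gamma]\dd x
 \le C\iint_{S_{2R}}\Big[1+\frac{|w|^2}{R^2}+G^2\Big]\dd z
 \le C|Q_{2R}|\lambda_o^{2-\sigma}.
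\]
The time interval $I$ of $S_{2R}$ has length at least $R^{2-\sigma}$. Hence,
by \eqref{data}, for a.e.\ $x\in\Omega$,
\[
 |\gamma(x,t)|^{2-\sigma}
 \le\int_I\Big[\Big|\frac\gamma R\Big|^{2-\sigma}
 +2|\gamma|^{1-\sigma}|\partial_t\gamma|\Big](x,s)\dd s
 \le C\int_I\big[1+G^2(x,s)\big]\dd s.
\]
In view of \eqref{b-bounds}, these bounds imply
$\fint_B|w(\cdot,t)/R|^{2-\sigma}\dd x\le C\lambda_o^{2-\sigma}$. We can thus
choose $C_o$, independently of $t$, so that
$\fint_B|w(\cdot,t)|\dd x\le\frac12C_o\lambda_oR$.

On the time slice $t$, put $\tilde w:=(w-\fint_Bw\dd x)/R$ and
$X^2:=\fint_B|Dw|^2\dd x$. Then $|w|/R\le2|\tilde w|$ wherever
$|w|>C_o\lambda_oR$. Since $\frac2{1-\eps}\le\frac{2n}{n-1}$, the inequalities
of H\"older and Sobolev-Poincar\'e yield
\[
 \fint_B|\tilde w|^{2+\eps}\dd x
 \le\bigg(\fint_B|\tilde w|\dd x\bigg)^{\eps}
 \bigg(\fint_B|\tilde w|^{\frac2{1-\eps}}\dd x\bigg)^{1-\eps}
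 \le C\min\{\lambda_o,X\}^\eps X^2.
\]
Now $X^2$ is at most $4\fint_B|Dv|^2\chi_\Omega\dd x$ or at most
$4\fint_BG^2\chi_\Omega\dd x$. In both cases the right-hand side is bounded by
$C\fint_B[\lambda_o^\eps|Dv|^2+G^{2+\eps}]\chi_\Omega\dd x$. It remains to
integrate in $t$.
\end{proof}

\section{Pointwise Poincar\'e type inequalities}\label{sec:pointwise}

We fix a level $\lambda\ge1$ and radii $R\le R_1<R_2\le\frac32R$, and set
\[
 R':=\frac{R_1+R_2}2,\qquad\delta:=\frac{r_o(R_2-R_1)}{8\max\{1,R\}},\qquad
 d(x):=\min\big\{\delta,\tfrac12\dist(x,\partial\Omega)\big\}.
\]
Then $\delta\le R$, $2\delta\le r_o\le1$, $R'+4\delta\le R_2$, and $d$ is
$\frac12$-Lipschitz. We define
\[
 \Gamma:=\frac{RG+|w|}\delta\ge G,\qquad
 f:=\max\{|Dv|,\Gamma\}\chi_{S_{R_2}},\qquad M:=\M f.
\]
By \eqref{ass:A} and \eqref{data}, on $S_{R_2}$ we have
\[
 |H|+|Dv|+|D\gamma|\le cf,\qquad|\partial_t\gamma|\le f^{1+\sigma},\qquad
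 |\gamma|+|w|\le\delta f.
\]
We call $z=(x,t)\in S_{R'}$ \emph{regular} if \eqref{lebesgue} holds at $z$,
the slices $v(\cdot,t)$ and $\gamma(\cdot,t)$ belong to $W^{1,2}$ and have $x$
as a Lebesgue point, and $w(\cdot,t)\in W_0^{1,2}(\Omega,\R^N)$. Almost every
point of $S_{R'}$ is regular. At a regular point, \eqref{telescope} gives
\begin{equation}\label{space}
 \fint_{B_r(x)}\big[|v(y,t)-v(z)|+|\gamma(y,t)-\gamma(z)|\big]\dd y\le crM(z)
 \quad\text{for }0<r\le2d(x),
\end{equation}
and moreover
\begin{equation}\label{hardy}
 |\gamma(z)|+|w(z)|\le\delta M(z),\qquad|w(z)|\le c\,d(x)M(z).
\end{equation}
The first bound follows from $f(z)\le M(z)$, and it implies the second one if
$d(x)=\delta$. Otherwise there is $y\in\partial\Omega$ with $|x-y|=2d(x)$. We
then apply \eqref{boundary-poincare} to $w(\cdot,t)$ on $B_{2d(x)}(y)$, and
\eqref{telescope} on the larger ball $B_{4d(x)}(x)\subset B_{R_2}(x_o)$.

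Let $E$ be the set of regular points at which $M\le\lambda$. For
$\bar z=(\bar x,\bar t)\in E$ we define the time scale
\[
 \tau_{\bar z}(r):=r^2\max\{|v(\bar z)|,\lambda r\}^{-\sigma}\quad\text{for }r>0,
 \qquad\tau_{\bar z}(0):=0.
\]
This is an increasing bijection of $[0,\infty)$, and $\tau_{\bar z}(r)/r$ is
increasing as well. The smallest $r\ge0$ with $|x-\bar x|\le r$ and
$|t-\bar t|\le\tau_{\bar z}(r)$ is
\begin{equation}\label{gauge}
 \rho_{\bar z}(z):=\max\Big\{|x-\bar x|,\,
 \big(|v(\bar z)|^\sigma|t-\bar t|\big)^{\frac12},\,
 \big(\lambda^\sigma|t-\bar t|\big)^{\frac1{2-\sigma}}\Big\}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $\bar z\in E$ and $r>0$. For every regular point $z=(x,t)$ with
$\rho_{\bar z}(z)\le r$ we have
\begin{itemize}
\item[(i)] $|w(z)-w(\bar z)|\le cr(\lambda+M(z))$,
\item[(ii)] $|\gamma(z)-\gamma(\bar z)|\le cr(\lambda+M(z))$, provided that
 $|x-\bar x|\le d(\bar x)$.
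\end{itemize}
Furthermore,
\begin{itemize}
\item[(iii)] $|w(\bar z)|\le c\lambda r$ if $r\ge d(\bar x)$ or
 $\tau_{\bar z}(r)\ge\bar t$.
\end{itemize}
\end{lemma}

\begin{proof}
If $r\ge d(\bar x)$, then $d(x)\le2r$, and (i) and (iii) follow from
\eqref{hardy}. If $r\ge\delta$, so does (ii). We may therefore assume
$r<\delta$. Put
\begin{gather*}
 \kappa:=\max\{|v(\bar z)|,\lambda r\},\qquad
 \tau:=\tau_{\bar z}(r)=\kappa^{-\sigma}r^2\le\lambda^{-\sigma}r^{2-\sigma},\\
 r_1:=\min\{r,d(\bar x)\},\qquad B:=B_{2r_1}(\bar x),\qquad
 I:=[\bar t-\tau,\bar t+\tau]\cap[0,T].
\end{gather*}
Since $\tau\le\delta^{2-\sigma}$, the cylinder $B\times I$ lies in $S_{R_2}$ up
to a null set. From $M(\bar z)\le\lambda$ and $q\ge1+\sigma$ we infer
\begin{equation}\label{averages}
 \int_I\fint_B|H|\dd y\dd s\le c\tau\lambda,\qquad
 \int_I\fint_B|\partial_t\gamma|\dd y\dd s\le2\tau\lambda^{1+\sigma}\le2\lambda r,
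\end{equation}
where the last step uses $r\le1$. Together with \eqref{space} at $\bar z$, this
shows
\begin{equation}\label{gamma}
 \fint_B|\gamma(y,t')-\gamma(\bar z)|\dd y\le c\lambda r
 \quad\text{for all }t'\in I.
\end{equation}
In the situation of (ii) we have $|x-\bar x|\le r_1$, so that
$B_{r_1}(x)\subset B$ and $r_1\le2d(x)$. Hence (ii) follows from \eqref{gamma}
and from \eqref{space} at $z$ with radius $r_1$.

It remains to prove (i) and (iii) for $r<d(\bar x)$, in which case $r_1=r$. Let
$|x'-\bar x|\le r$ and $t'\in I$. We use \eqref{slices} with the mollifier
centred at $x'$ as a test function in each component, and find
\[
 |[u]_r(x',t')-u(\bar z)|
 \le c\fint_B|u(y,\bar t)-u(\bar z)|\dd y+\frac cr\int_I\fint_B|H|\dd y\dd s
 \le c\kappa^{-\sigma}\lambda r.
\]
Here the first integral was estimated by Lemma~\ref{lem:beta}\,(i) with
$a_o=v(\bar z)$, $s=\lambda r$ and by \eqref{space}, and the second one by
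\eqref{averages}. Lemma~\ref{lem:beta}\,(ii) now gives
\begin{equation}\label{glue}
 \big|\beta^{-1}\big([u]_r(x',t')\big)-v(\bar z)\big|\le c\lambda r.
\end{equation}
By \eqref{means} and \eqref{space} at $z$, we also have
$|\beta^{-1}([u]_r(z))-v(z)|\le crM(z)$. Thus
$|v(z)-v(\bar z)|\le cr(\lambda+M(z))$, which together with (ii) proves (i).

Finally, if $\tau\ge\bar t$, then $0\in I$. Since
$u(\cdot,0)=\beta(\gamma(\cdot,0))$, we deduce from \eqref{means} and
\eqref{gamma} that
$|\beta^{-1}([u]_r(\bar x,0))-\gamma(\bar z)|\le c\lambda r$. Comparing this
with \eqref{glue} at $(\bar x,0)$ proves (iii).
\end{proof}

\section{Lipschitz truncation}\label{sec:truncation}

\begin{lemma}\label{lem:truncation}
There is an admissible function $\ell$ with
\[
 \ell=w\ \text{ on }E,\qquad|\ell|\le c\delta\lambda,\qquad|D\ell|\le c\lambda,
\]
such that, with $a:=\gamma+\ell$, any two regular points $z=(x,t)$ and
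$z'=(x,t')$ satisfy
\begin{equation}\label{time-estimate}
 |\beta(a(z))-u(z')|\,|\ell(z)-\ell(z')|
 \le c\lambda\big(\lambda+M(z)+M(z')\big)|t-t'|.
\end{equation}
\end{lemma}

\begin{proof}
If $E=\emptyset$, we take $\ell=0$. So let $E\ne\emptyset$.

\emph{Step 1: Construction.} There is a constant $K$, with the same
dependencies as $c$, such that
\begin{equation}\label{compatible}
 |w(\bar z)-w(\hat z)|\le K\lambda\max\{\rho_{\bar z}(z),\rho_{\hat z}(z)\}
 \quad\text{for all }\bar z,\hat z\in E,\ z\in\R^{n+1}.
\end{equation}
Indeed, let $r$ denote the maximum. By symmetry we may assume
$\tau_{\hat z}(r)\le\tau_{\bar z}(r)$. Then $|\hat x-\bar x|\le2r$ and
$|\hat t-\bar t|\le2\tau_{\bar z}(r)\le\tau_{\bar z}(2r)$. Hence
$\rho_{\bar z}(\hat z)\le2r$, and Lemma~\ref{lem:pointwise}\,(i) applies. We
choose $K$ to be also at least the constant in
Lemma~\ref{lem:pointwise}\,(iii).

Let $e$ run through the $2N$ vectors $\pm e_1,\dots,\pm e_N$, and put
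$w_e:=(w\cdot e)_+$, so that $w=\sum_ew_e\,e$. On $\R^{n+1}$ we define the tents
$\ell_{e,\bar z}$ and the truncation $\ell$ by
\[
 \ell_{e,\bar z}:=\big(w_e(\bar z)-K\lambda\rho_{\bar z}\big)_+,\qquad
 \ell_e:=\sup_{\bar z\in E}\ell_{e,\bar z},\qquad
 \ell:=\sum_e\ell_e\,e.
\]
By \eqref{hardy}, both $|w|$ and $|v|$ are at most $\delta\lambda$ on $E$. In
view of \eqref{gauge}, the tents are therefore bounded by $\delta\lambda$,
equicontinuous, and $K\lambda$-Lipschitz in $x$. By
Lemma~\ref{lem:pointwise}\,(iii),
\begin{equation}\label{support}
 \ell_{e,\bar z}(z)>0\quad\Longrightarrow\quad
 |x-\bar x|<d(\bar x)\ \text{ and }\ |t-\bar t|<\bar t.
\end{equation}
So all tents vanish outside $\Omega\times(0,\infty)$. This shows that $\ell$ is
admissible, with $|\ell|\le c\delta\lambda$ and $|D\ell|\le c\lambda$.

For $\bar z,\hat z\in E$, inequality \eqref{compatible} implies
$\ell_{e,\hat z}\le w_e(\bar z)+K\lambda\rho_{\bar z}$, while
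$\ell_e\ge w_e(\bar z)-K\lambda\rho_{\bar z}$ by definition. Consequently,
\begin{equation}\label{close}
 |\ell(z)-w(\bar z)|\le c\lambda\rho_{\bar z}(z)
 \quad\text{for all }\bar z\in E,\ z\in\R^{n+1}.
\end{equation}
In particular, $\ell=w$ on $E$.

\emph{Step 2: Proof of \eqref{time-estimate}.} Let $P:=\lambda+M(z)+M(z')$.
Since
\[
 |\ell(z)-\ell(z')|\le2N\sup_{e,\bar z}|\ell_{e,\bar z}(z)-\ell_{e,\bar z}(z')|,
\]
we may replace the second factor in \eqref{time-estimate} by the increment of
a single tent $\ell_{e,\bar z}$, and assume that this increment is not zero.
Let $r'<r$ be the two numbers $\rho_{\bar z}(z)$ and $\rho_{\bar z}(z')$ in
increasing order, and let $\kappa:=\max\{|v(\bar z)|,\lambda r\}$. Because
$r>r'\ge|x-\bar x|$, one of the times $t,t'$ has distance exactly
$\tau_{\bar z}(r)$ from $\bar t$, and the other has distance at most
$\tau_{\bar z}(r')\le\frac{r'}r\tau_{\bar z}(r)$. Therefore
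$|t-t'|\ge(r-r')\kappa^{-\sigma}r$, and so
\begin{equation}\label{factor1}
 |\ell_{e,\bar z}(z)-\ell_{e,\bar z}(z')|\le K\lambda(r-r')
 \le K\lambda\,\frac{\kappa^\sigma}r\,|t-t'|.
\end{equation}
The tent is positive at $z$ or at $z'$, so that $|x-\bar x|<d(\bar x)$ by
\eqref{support}. Lemma~\ref{lem:pointwise}\,(i),\,(ii) and \eqref{close} thus
give $|a(z)-v(\bar z)|+|v(z')-v(\bar z)|\le crP$. Applying
Lemma~\ref{lem:beta}\,(i) twice with $a_o=v(\bar z)$ and $s=\lambda r$, we get
\begin{equation}\label{factor2}
 |\beta(a(z))-u(z')|\le c\,\frac r{\kappa^\sigma}\,P.
\end{equation}
The product of \eqref{factor1} and \eqref{factor2} is the required estimate.
\end{proof}

\section{Proof of higher integrability}\label{sec:proof}

\subsection{Estimate on super-level sets}

We apply Lemma~\ref{lem:energy} with the function $\ell$ from
Lemma~\ref{lem:truncation} and with $O=\Omega_T\setminus E$. The cut-off
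function $\eta\in C_0^\infty(Q_{R'},[0,1])$ is chosen so that $\eta=1$ on
$Q_{R_1}$, $|D\eta|\le c/\delta$ and
$|\partial_t\eta|\le c/\delta^{2-\sigma}$. Up to a null set, $O\cap Q_{R'}$
equals $S_{R'}\cap\{M>\lambda\}$. Since $|\psi|/\delta\le\Gamma+c\lambda$,
$\delta\le1$ and $\lambda\ge1$, the integrand on the right-hand side in
Lemma~\ref{lem:energy} is at most $c(\Gamma^2+\lambda^2)\chi_{S_{R'}}$.

Next we estimate $\mathcal R$. If $h$ is small, then for a.e.\
$z\in O_h\cap\operatorname{spt}\eta$ both $z$ and $z_h$ are regular, and
$M>\lambda$ at one of them. With $M_\lambda:=M\chi_{\{M>\lambda\}}$ this implies
\[
 \lambda+M(z)+M(z_h)\le3\big(M_\lambda(z)+M_\lambda(z_h)\big).
\]
Hence $\mathcal R\le c\lambda\iint M_\lambda\dd z$ by \eqref{time-estimate}. As
$|Dv|\le M$ a.e.\ in $S_{R_1}$, we arrive at
\[
 \iint_{S_{R_1}\cap\{|Dv|>\lambda\}}|Dv|^2\dd z
 \le c\lambda\iint_{\{M>\lambda\}}M\dd z
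 +c\iint_{S_{R_2}\cap\{\Gamma>\lambda\}}\Gamma^2\dd z.
\]
By \eqref{maximal} and the definition of $f$, it follows that
\begin{equation}\label{level-sets}
 \begin{aligned}
 \iint_{S_{R_1}\cap\{|Dv|>\lambda\}}|Dv|^2\dd z
 &\le c\lambda^{2-p}\iint_{S_{R_2}\cap\{|Dv|>\lambda/2\}}|Dv|^p\dd z\\
 &\quad+c\iint_{S_{R_2}\cap\{\Gamma>\lambda/2\}}\Gamma^2\dd z
 \end{aligned}
\end{equation}
for every $\lambda\ge1$. The constant does not depend on $R$, $R_1$ or $R_2$.

\subsection{Proof of the gradient estimate}

Let $\eps\le\frac1n$ and $\lambda_1:=4C_o\lambda_oR/\delta\ge1$, with $C_o$ from
Lemma~\ref{lem:lower-order}. For $k>0$ we consider the finite quantity
\[
 \Phi_k(\rho):=\iint_{S_\rho}|Dv|^2\min\{|Dv|,k\}^\eps\dd z.
\]
We multiply \eqref{level-sets} by $\eps\lambda^{\eps-1}$ and integrate over
$\lambda\in(\lambda_1,k)$. Fubini's theorem and the bound
\[
 \int_0^{\min\{2|Dv|,k\}}\lambda^{1-p+\eps}\dd\lambda
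 \le\frac4{2-p}|Dv|^{2-p}\min\{|Dv|,k\}^\eps
\]
lead to
\[
 \Phi_k(R_1)\le c_*\eps\,\Phi_k(R_2)+\lambda_1^\eps\iint_{S_{R_1}}|Dv|^2\dd z
 +c\iint_{S_{R_2}\cap\{\Gamma>\lambda_1/2\}}\Gamma^{2+\eps}\dd z,
\]
with $c_*=c_*(m,n,N,\nu,L,\mu,\rho_o)$. For $k\le\lambda_1$ this inequality
holds trivially. Recall that $\Gamma=\frac R\delta(G+|w|/R)$. Wherever
$\Gamma>\lambda_1/2$, we have $|w|/R\le G$ or $|w|/R>C_o\lambda_o$. By
Lemma~\ref{lem:lower-order}, the last two terms are thus bounded by
$C(R/\delta)^3J$. We now fix
\[
 \eps_o:=\min\Big\{\frac1n,\frac1{16c_*}\Big\}.
\]
For $\eps\le\eps_o$ and all $R\le R_1<R_2\le\frac32R$ we have shown that
\[
 \Phi_k(R_1)\le\tfrac1{16}\Phi_k(R_2)+C\Big(\frac R{R_2-R_1}\Big)^3J.
\]
Iteration along the radii $\frac12(3-2^{-i})R$, $i=0,1,\dots,j$, gives
\[
 \Phi_k(R)\le16^{-j}\,\Phi_k\big(\tfrac32R\big)+CJ\sum_{i=0}^{j-1}2^{-i}.
\]
We let $j\to\infty$ and then $k\to\infty$, and obtain \eqref{main-estimate} by
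monotone convergence. Finally, $J$ is finite by \eqref{ass:data}, and finitely
many cylinders $Q_R(z_o)$ with $z_o\in\overline\Omega\times[0,T]$ and
$R=\min\{1,T^{\frac m{m+1}}\}$ cover $\Omega_T$. Hence
$D\um\in L^{2+\eps}(\Omega_T,\R^{Nn})$, and Theorem~\ref{thm:main} is
proved.\qed

\end{document}
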